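\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfS}{\mathsf S}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\QMod}{\operatorname{QMod}}
\newcommand{\gen}[1]{\langle #1\rangle}

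\newtheorem{theom}{Theorem}
\renewcommand{\thetheom}{\Alph{theom}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[MCF in the Chow ring]{Multiple cover formulas for abelian surfaces in the Chow ring via Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the multiple cover formula for abelian surfaces, proved in cohomology by Blomme and Carocci, to algebraic cycles. On every abelian surface, it holds modulo algebraic equivalence for insertions built from the polarization and two further divisor classes. This covers all primary algebraic insertions when the Picard number is at most three. It holds modulo rational equivalence for tautological insertions on products of elliptic curves and on principally polarized surfaces. For arbitrary insertions it is false modulo rational equivalence, in every genus $g\geqslant2$ and for every imprimitive type. The proof combines a reduced product formula, the quasimodularity of the Gromov--Witten cycles of an elliptic curve, and multiplicity one for Hecke operators.
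\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Reduced Gromov--Witten cycles and multiple cover formulas}

\subsubsection{Abelian surfaces}
Let $A$ be a complex abelian surface and $\beta$ an ample class, which we also view as a curve class. Its \emph{type} is $(d_1,d_2)$, where $d_1$ is the divisibility of $\beta$ and $\beta^2=2d_1d_2$. The space of stable maps $\Mb_{g,n}(A,\beta)$ carries a reduced virtual class of dimension $g+n$ \cite{KL,BOPY}. This class is an algebraic cycle, so every $\gamma\in\CH^c(A^n)$ defines a \emph{Gromov--Witten cycle}
\[
\gen{\gamma}_{A,\beta}=\ft_*\big(\ev^*\gamma\cap[\Mb_{g,n}(A,\beta)]^{\mathrm{red}}\big)\in\CH^{2g-3+c}(\Mb_{g,n}).
\]
Chow groups have rational coefficients throughout. We take $g\geqslant2$, as the moduli space is empty otherwise.

\subsubsection{The multiple cover formula}
For each $k|\beta$, choose an abelian surface $A_k$ and a quasi-isogeny $\varphi_k\colon A_k\to A$ of degree one such that $\beta_k=\varphi_k^*(\beta/k)$ is integral and primitive. Such data exist. Indeed, if $\beta/k=a\,u_1\wedge u_2+b\,v_1\wedge v_2$ in a basis of $H^1(A,\ZZ)$, take the surface attached to the lattice spanned by $au_1,u_2,v_1/a,v_2$. Quasi-isogenies induce isomorphisms of rational Chow rings, so the multiple cover formula (MCF) makes sense for cycles:
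\begin{equation}\label{eq:MCF}
\gen{\gamma}_{A,\beta}=\sum_{k|\beta}k^{2g-3+c}\,\gen{\varphi_k^*\gamma}_{A_k,\beta_k}.
\end{equation}

Oberdieck conjectured the numerical form of \eqref{eq:MCF} \cite{O1}. The genus $2$ count is in \cite{BOPY}, and point insertions were treated by Blomme \cite{Bl}. Blomme and Carocci proved \eqref{eq:MCF} in $H^*(\Mb_{g,n},\QQ)$ for all insertions \cite{BC}. Oberdieck and Pandharipande derived the descendent version, also for K3 surfaces, from a conjectural GW/PT correspondence \cite{OPa}.

All these results are numerical or cohomological. We study \eqref{eq:MCF} for finer equivalence relations, with the following outcome.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Equivalence & Insertions & Surfaces & MCF\\ \hline\hline
homological & all & all & \cite{BC}\\ \hline
algebraic & from $\beta$ and two divisors & all & Theorem \ref{thm:A}\\ \hline
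rational & tautological & products, principally polarized & Theorem \ref{thm:B}\\ \hline
rational & all & very general & false, Theorem \ref{thm:C}\\ \hline
\end{tabular}
\end{center}

\subsubsection{Proof techniques}
The proof in \cite{BC} uses deformation invariance and monodromy invariance. Neither is automatic for Chow classes. We follow a different route, which does not rely on \cite{BC} and recovers its formula for abelian surfaces (Remark \ref{rem:cohomology}).

Several of our ingredients have precedents. Noether--Lefschetz theory was used to reach imprimitive classes on K3 surfaces in \cite{MP,KMPS}, and the K3 formula was written with Hecke operators in \cite{BB}. Oberdieck \cite{O2} announces that the MCF implies the quasimodularity of invariants of the universal abelian surface. We argue in the opposite direction, for another family. The rational equivalence of cusps that we need is due to Ma \cite{Ma}, and the counterexample uses Mumford's method \cite{Mu}.

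\subsection{Tautological insertions}
For $x\in\NS(A)_\QQ$, let $\tilde x\in\CH^1(A)$ be its symmetric lift, and put
\[
x_{ij}=(\pr_i+\pr_j)^*\tilde x-\pr_i^*\tilde x-\pr_j^*\tilde x\in\CH^1(A^n),\qquad 1\leqslant i\leqslant j\leqslant n.
\]
Given a polynomial $P$ in variables $t_{ij}$, we write $P(x)$ for its value at $t_{ij}=x_{ij}$. For a subspace $L\subset\NS(A)_\QQ$, let $R_L\subset\CH^*(A^n)$ be the algebra generated by the $x_{ij}$ with $x\in L$. We call the classes $P(\beta)$ \emph{tautological}. They include the pull-backs of $\tilde\beta$, of the origin and of the diagonal.

We use the same notation on elliptic curves $E$ and $F$, whose point classes are denoted by $e$ and $f$. On $E\times F$ we put $\beta_{d_1,d_2}=d_2e+d_1f$ for any $d_1,d_2\geqslant1$. A curve in this class has degree $d_1$ over $E$ and $d_2$ over $F$.

\subsection{Strategy}

\subsubsection{Strategy I: a product formula}
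We fix $E$ and let $F$ move in a pencil. The Gromov--Witten cycle of this family is the product of a cycle coming from $E$ and a cycle coming from the pencil, so it is quasimodular in $d_1$. It is also a sum of reduced cycles: that of $E\times F$, and one for each isogeny from $E$ to a member of the pencil.

\subsubsection{Strategy II: Hecke operators}
When $d_1$ and $d_2$ are coprime, these terms are unchanged if $(d_1,d_2)$ is replaced by $(d_1d_2,1)$. Multiplicity one then forces the series for $d_2$ to be a Hecke transform of the series for $1$. We separate the terms by weighting them with powers of the degree of the isogeny, and the MCF follows.

\subsubsection{Strategy III: cusps}
To keep track of rational equivalence, we move all cycles to the zero-dimensional cusps of the relevant moduli spaces. The same device reduces other insertions to tautological ones.

\subsection{Results}

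\subsubsection{MCF modulo algebraic equivalence}

\begin{theom}\label{thm:A}
Let $(A,\beta)$ be any polarized abelian surface, and let $L\subset\NS(A)_\QQ$ be a subspace of dimension at most $3$ containing $\beta$. Then \eqref{eq:MCF} holds modulo algebraic equivalence for every homogeneous $\gamma\in R_L$ and every choice of the $\varphi_k$.

In particular, if $A$ has Picard number at most $3$, it holds modulo algebraic equivalence for all $\gamma=\gamma_1\times\dots\times\gamma_n$ with homogeneous $\gamma_i\in\CH^*(A)$.
\end{theom}

The last statement leaves out only the countably many surfaces of Picard number $4$.

\subsubsection{MCF modulo rational equivalence}
Call $(A,\beta)$ \emph{elementary} if it is of the form $(E\times F,\beta_{d_1,d_2})$, or if the moduli space of polarized abelian surfaces of its type is unirational. Every type has elementary representatives, and every multiple of a principal polarization is elementary.

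\begin{theom}\label{thm:B}
The following identities hold in $\CH^*(\Mb_{g,n})$.
\begin{enumerate}
\item Let $(A,\beta)$ be elementary. For each $k|\beta$, let $(A_k,\beta_k)$ be any elementary pair with $\beta_k$ primitive and $\beta_k^2=\beta^2/k^2$. For $P$ homogeneous of degree $c$,
\[
\gen{P(\beta)}_{A,\beta}=\sum_{k|\beta}k^{2g-3+c}\,\gen{P(k\beta_k)}_{A_k,\beta_k}.
\]
\item Let $E,F$ be elliptic curves and $\gamma=P'(e)P''(f)$, with $P',P''$ homogeneous of degrees $a,b$. Then
\[
\gen{\gamma}_{E\times F,\beta_{d_1,d_2}}=d_2^{\,b-a}\sum_{k|d_1,d_2}k^{2g-3+2a}\,\gen{\gamma}_{E\times F,\beta_{d_1d_2/k^2,1}}.
\]
\end{enumerate}
\end{theom}

\subsubsection{Sharpness}
Algebraic equivalence cannot be replaced by rational equivalence in Theorem \ref{thm:A}, even if one is allowed to change the coefficients.

\begin{theom}\label{thm:C}
Fix $g\geqslant2$ and a type $(d_1,d_2)$ with $d_1>1$. There is an integer $r$ with the following property. Let $(A,\beta)$ be very general of this type. For every choice of the $\varphi_k$ and of rational numbers $c_k$, there are $D_1,\dots,D_r\in\Pic^0(A)$ such that $\gamma=[0]\times[0]\times D_1\times\dots\times D_r$ satisfies
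\[
\gen{\gamma}_{A,\beta}\neq\sum_{k|\beta}c_k\gen{\varphi_k^*\gamma}_{A_k,\beta_k}\quad\text{in }\CH^*(\Mb_{g,r+2}).
\]
\end{theom}

\subsection{Future directions}
We leave two questions open. We do not know whether Theorem \ref{thm:B}(1) holds for all pairs that are not elementary. We also do not know whether Theorem \ref{thm:A} extends to $\dim L=4$, or to all of $\CH^*(A^n)$.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:hecke} proves an abstract MCF for coefficients of quasimodular forms.
\item Sections \ref{sec:elliptic} and \ref{sec:product} provide the quasimodularity and the product formula.
\item Section \ref{sec:cusps} studies Gromov--Witten cycles at the cusps.
\item Section \ref{sec:proof} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:counter} proves Theorem \ref{thm:C}.
\end{itemize}

\section{Hecke operators and an abstract multiple cover formula}\label{sec:hecke}

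Let $\QMod_w$ be the space of level one quasimodular forms of even weight $w\geqslant2$ with rational coefficients. It contains $G_w=\frac12\zeta(1-w)+\sum_{d\geqslant1}\sigma_{w-1}(d)q^d$. The Hecke operators are
\[
T_m\sum_d a(d)q^d=\sum_d\Big(\sum_{k|d,m}k^{w-1}a(dm/k^2)\Big)q^d.
\]

\begin{lem}\label{lem:multone}
The operators $T_m$ preserve $\QMod_w$. An element of $\QMod_w$ with $a(d)=0$ for all $d\geqslant1$ coprime to $m$ is zero.
\end{lem}

\begin{proof}
The space $\QMod_w\otimes\CC$ has a basis formed by the series $(q\frac{d}{dq})^ih$, where $h$ has weight $w-2i$ and is either a normalized eigenform or $G_2$ \cite[\S5.3]{Za}. These series have $a(1)=1$, and the formula for $T_m$ shows that they are eigenvectors.

Their systems of eigenvalues at the primes $p\nmid m$ are pairwise distinct. For two cusp forms, this is strong multiplicity one for $GL_2$. The Eisenstein eigenvalues $p^i+p^{w-1-i}$, with $0\leqslant i<w/2$, differ from each other and exceed Deligne's bound $2p^{(w-1)/2}$.

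The forms with the stated vanishing make up a subspace stable under the $T_p$ with $p\nmid m$. It is therefore spanned by some of the basis vectors. It contains none of them, since they have $a(1)=1$.
\end{proof}

Let $U$ be a $\QQ$-vector space. We say that a sequence $(a(d))_{d\geqslant1}$ in $U$ \emph{has weight $w$} if $\sum a(d)q^d$ lies in $U\otimes\QMod_w$ after adding a suitable constant term. In that case $(d^ba(d))$ has weight $w+2b$.

\begin{prop}\label{prop:abstract}
Let $\sfS_\nu(d_1,d_2)\in U$ be given for $\nu\geqslant0$ and $d_1,d_2\geqslant1$, and be zero for $\nu>d_1d_2$. With the convention $0^0=1$, assume that:
\begin{enumerate}
\item for all $j\geqslant0$ and all $d_2$, the sequence $d_1\mapsto\sum_\nu\nu^j\sfS_\nu(d_1,d_2)$ has weight $w+2j$;
\item $\sfS_\nu(d_1,d_2)=\sfS_\nu(d_1d_2,1)$ whenever $\gcd(d_1,d_2)=1$.
\end{enumerate}
Then $\sfS_0(d_1,d_2)=\sum_{k|d_1,d_2}k^{w-1}\sfS_0(d_1d_2/k^2,1)$ for all $d_1,d_2$.
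\end{prop}

\begin{proof}
Applying linear forms, we may take $U=\QQ$. Let $h_{j,d_2}\in\QMod_{w+2j}$ be the form given by (1). By (2), the coefficients of $h_{j,d_2}-T_{d_2}h_{j,1}$ vanish at the positive indices coprime to $d_2$. Lemma \ref{lem:multone} shows that this difference is zero, that is,
\[
\sum_\nu\nu^j\,\sfS_\nu(d_1,d_2)=\sum_{k|d_1,d_2}k^{w-1}\sum_\nu(k^2\nu)^j\,\sfS_\nu(d_1d_2/k^2,1).
\]
The sums are finite and $j$ is arbitrary, so we may replace $t\mapsto t^j$ by any polynomial. Choose one that equals $1$ at $0$ and vanishes at $1,\dots,d_1d_2$.
\end{proof}

\section{Quasimodularity for elliptic curves in the Chow ring}\label{sec:elliptic}

For an elliptic curve $E$, put $\sfC_d(P)=\ft_*(\ev^*P(e)\cap[\Mb_{g,n}(E,d)]^{\mathrm{vir}})\in\CH^*(\Mb_{g,n})$.

\begin{prop}\label{prop:elliptic}
If $P$ is homogeneous of degree $a$, then $d\mapsto\sfC_d(P)$ has weight $2g-2+2a$.
\end{prop}

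In cohomology this is a theorem of Oberdieck and Pixton \cite{OPi}, and a Chow version is anticipated in \cite[\S1.4]{O2}. We follow the degeneration argument of \cite{OPi} and read off the weight from \eqref{eq:top} below.

\subsection{Recollections}
We use two known results.

First, the double ramification cycle $\DR_h(\mathbf a)\in\CH^h(\Mb_{h,l})$ is a polynomial of degree at most $2h$ in $\mathbf a$ \cite{Pix,Sp}. Let $\widetilde{\DR}_h$ be its homogeneous part of degree $2h$, and let $j_m$ be the map gluing the last $m$ pairs of markings. By \cite[\S6.2]{BMP},
\begin{equation}\label{eq:top}
\DR_h(\mathbf a)=\sum_{m=0}^h\frac{1}{2^mm!}\sum_{k_1,\dots,k_m\geqslant1}k_1\cdots k_m\;j_{m*}\widetilde{\DR}_{h-m}(\mathbf a,k_1,-k_1,\dots,k_m,-k_m),
\end{equation}
where $\sum_{k\geqslant1}k^i$ stands for $\zeta(-i)$.

Second, a \emph{weighting} of a graph $\Gamma$ assigns non-zero integers to its half-edges, with sum zero along each edge and at each vertex. Given an ordering of the vertices, let $w_\epsilon$ be the weight of an edge $\epsilon$ at its earlier end. Suppose that $\Gamma$ is connected and has no loops, and that $Q$ is a homogeneous polynomial in the weights. Then the average over all orderings of
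\begin{equation}\label{eq:graphsum}
\sum_{\mathbf w}Q(\mathbf w)\prod_\epsilon\frac{w_\epsilon}{1-q^{w_\epsilon}}
\end{equation}
is quasimodular of pure weight $\deg Q+2|\mathsf E(\Gamma)|$ \cite[\S1.3 and Appendix A]{OPi}.

\subsection{Proof of Proposition \ref{prop:elliptic}}

\textbf{$\bullet$ Step 1: reducing to point insertions.}
The classes $P(e)$ are the polynomials in the $\pr_i^*[0]$ and the diagonals. Consider a monomial with $s$ factors of the first kind and $h$ of the second, so that $a=s+h$. For each occurrence of an index $i$, create a new marking on a three-pointed rational tail at $i$. Then glue the $h$ pairs of new markings coming from the diagonals. This defines a map $\Mb_{g,n}\to\Mb_{g+h,n+s}$.

By the splitting axioms, which hold in the Chow ring \cite{Be}, our cycle is the pull-back of the genus $g+h$ cycle with $s$ insertions $[0]$ and $n$ insertions $1$. The latter vanishes for $s=0$, by translation invariance. For $s\geqslant1$ it is pulled back from $\Mb_{g+h,s}$. So it suffices to treat the insertion $[0]^{\times n}$ with $n\geqslant1$.

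\medskip
\textbf{$\bullet$ Step 2: degeneration.}
The curve $E$ is a fiber of an elliptic surface over $\PP^1$ with a nodal fiber, and our insertions extend as the zero section. Since the base is $\PP^1$, the degeneration formula \cite{Li} computes the cycle modulo rational equivalence. The same is true when we further break the normalized nodal fiber into a chain of $n$ lines with one insertion on each. Hence the graph sum of \cite[\S1.4]{OPi} is valid in the Chow ring. The generating series is
\[
\sum_\Gamma\frac{1}{|\mathrm{Aut}\,\Gamma|}\sum_{\mathbf w}\xi_{\Gamma*}\Big(\prod_v\DR_{g_v}(0,\mathbf w_v)\Big)\prod_{\epsilon\text{ not a loop}}\frac{w_\epsilon}{1-q^{w_\epsilon}}\prod_{\epsilon\text{ loop}}\frac{|w_\epsilon|q^{|w_\epsilon|}}{1-q^{|w_\epsilon|}}.
\]
Here $\Gamma$ runs over the stable graphs of genus $g$ with exactly one leg at each vertex, and $\xi_\Gamma$ is the gluing map. The vertices are ordered by the position of their insertions along the chain. That order is arbitrary, so we may average over it.

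\medskip
\textbf{$\bullet$ Step 3: computing the weight.}
Absorb the loops into their vertices and substitute \eqref{eq:top}. A vertex of total genus $h$ then contributes
\[
\sum_m\frac1{m!}\sum_{k_1,\dots,k_m\geqslant1}\ \prod_{i=1}^mk_i\Big(\frac12+\frac{q^{k_i}}{1-q^{k_i}}\Big)\;j_{m*}\widetilde{\DR}_{h-m}(0,\mathbf w_v,k_1,-k_1,\dots,k_m,-k_m).
\]
The last factor is even in each $k_i$, and the summation turns $k_i^{2l}$ into $G_{2l+2}$. So this contribution is a polynomial in $\mathbf w_v$ with quasimodular coefficients, in which degree and weight add up to $2h$. By \eqref{eq:graphsum}, each loopless graph contributes a form of weight $2\sum_vh_v+2|\mathsf E(\Gamma)|=2g-2+2n$. \qed

\section{Reduced product formula}\label{sec:product}

From now on $\Mb=\Mb_{g,n}$, and $\EE$ is the Hodge bundle.

\subsection{Preliminaries}

\subsubsection{Virtual pull-backs}
Let $Y\to Z$ be unramified, and suppose its normal cone is embedded in a vector bundle $K$. This gives a virtual pull-back $K^!$, which commutes with proper push-forward and with flat and Gysin pull-backs. We use two standard rules \cite{KKP,Man}.
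\begin{itemize}
\item[(a)] If the cone lies in a subbundle $K'$ of corank one, then $K^![Z]=c_1(K/K')\cap K'^{\,!}[Z]$.
\item[(b)] Consider $Y\to Y'\to Z$ and an exact sequence $0\to K_1\to K\to K_2\to0$. Suppose that locally the sequence extends to $Z$, that $Y$ is cut out by a section of $K$, and that $Y'$ is cut out by its image in $K_2$, these equations giving the embeddings of the cones. Then $K^!=K_1^!\circ K_2^!$.
\end{itemize}

\subsubsection{Local equations}
Let $\A\to S$ be an abelian scheme over a smooth base, with Lie algebra $V$, and let $X$ be the space of stable maps to its fibers. There are no rational curves in the fibers, so the domains are stable curves.

A map $C\to\A_s$ gives a class $a\in H^1(C,H_1(\A_s,\ZZ))$. This class extends to the nearby curves and targets, where it has an image $s_a$ in $R^1\pi_*\OO\otimes V=\EE^\vee\otimes V$. By the exponential sequence of $\A$, the space $X$ is, locally analytically, an $\A$-torsor over the zero scheme of $s_a$ in $\Mb\times S$. The value of $s_a$ on a square-zero extension is the obstruction to extending the map. Hence
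\[
[X]^{\mathrm{vir}}=(\EE^\vee\otimes V)^![\Mb\times S].
\]
Here and below we omit the flat pull-back to the torsor.

\subsubsection{Reduced class}
Assume the fibers are surfaces and the curve class $\beta$ is non-zero. Local coordinates $z_1,z_2$ on $V$ turn $a$ into two sections $a_1,a_2$ of the de Rham bundle $R^1\pi_*[\OO\to\omega_\pi]$. This bundle is symplectic and $\EE$ is Lagrangian in it. Choose a local Lagrangian complement and write $a_i=\omega_i+s_i$ with $\omega_i\in\EE$. Then $s_a=(s_1,s_2)$, and
\begin{equation}\label{eq:period}
(\omega_1,s_2)-(\omega_2,s_1)=(a_1,a_2)=\int_\beta dz_1\wedge dz_2.
\end{equation}

On $X$, the form $\omega_i$ is the pull-back of $dz_i$. So the left side is the value on $s_a$ of a local extension of the usual surjective cosection $\EE^\vee\otimes V\to\bigwedge^2V$. Let $K$ be the kernel of the cosection. If $\beta$ remains a Hodge class over $S$, the right side vanishes. The cone then lies in $K$, and the reduced class is $K^![\Mb\times S]$.

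This class restricts to the reduced classes of the fibers, and it is compatible with forgetting markings. By (b), pulling back along $\Mb_{g-1,n+2}\to\Mb_{g,n}$ inserts the diagonal at the two new markings.

\subsection{The formula}
Fix a rational elliptic surface $\F\to B=\PP^1$ over $\overline\QQ$, with a section and $12$ nodal fibers. Its $j$-map has degree $12$, and its relative Lie algebra $V_\F$ has degree $-1$. Let $B^\circ$ be the locus of smooth fibers and $F=\F_{b_0}$ one of them. Fix also an elliptic curve $E$ with transcendental $j$-invariant.

For a finite subgroup $H\subset E$, let $x_H\in\NS(E\times E/H)$ be the component in $H^1\otimes H^1$ of the graph of $E\to E/H$. It satisfies $x_H^2=-2|H|$.

\begin{prop}\label{prop:product}
For every polynomial $P''$ and every $d_2\geqslant1$, there is a class $\sfD_{d_2}(P'')\in\CH^*(\Mb)$ such that, for all $P'$ and all $d_1\geqslant1$,
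\begin{multline*}
\sfC_{d_1}(P')\cdot\sfD_{d_2}(P'')=-\gen{P'(e)P''(f)}_{E\times F,\,\beta_{d_1,d_2}}\\
+24\sum_{H\subset E}\gen{P'(e)P''(f)}_{E\times E/H,\,\beta_{d_1,d_2}+x_H}.
\end{multline*}
\end{prop}

Curves on an abelian surface have non-negative square, so only the subgroups with $|H|\leqslant d_1d_2$ contribute.

\begin{proof}
\textbf{$\bullet$ Step 1: the class $\sfD$.}
Let $N$ be the proper space of stable maps to the surface $\F$ in $d_2$ times the fiber class, and $N^\circ$ its part over $B^\circ$. Using the virtual class relative to $B^\circ$, write
\[
\ev^*P''(f)\cap[N^\circ]^{\mathrm{vir}}=\sum_im_i[W_i^\circ]
\]
with $W_i^\circ$ integral. Let $W_i$ be the normalization of the closure of $W_i^\circ$ in $N$, and set $\sfD_{d_2}(P'')=\sum m_i\,\ft_*[W_i]$.

The product we want is obtained from the classes $(\EE^\vee\otimes V_E)^![W_i]$ on
\[
Y_i=\Mb_{g,n}(E,d_1)\times_{\Mb}W_i
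\]
by capping with $\ev^*P'(e)$, pushing forward and summing with the coefficients $m_i$. A point of $Y_i$ over $b\in B^\circ$ gives a map to $E\times\F_b$ of class $\beta_{d_1,d_2}+x$, with $x\in\Hom(E,\F_b)$. Finitely many pairs $(b,x)$ with $x\neq0$ occur. Each defines a substack of $Y_i$ that is open and proper, hence also closed. Let $Y_i^0$ be the complement of these substacks.

\medskip
\textbf{$\bullet$ Step 2: the terms with $x\neq0$.}
Such a term involves only $N^\circ$. By (b), it is computed by the virtual class of the family $E\times\F$ near $b$.

The right side of \eqref{eq:period} is a non-constant affine function of the period of $\F_b$. This period is a local coordinate at $b$, because $j(\F_b)$ is transcendental. So the right side has a simple zero at $b$. Rule (b), applied to $0\to K\to\EE^\vee\otimes V\to\bigwedge^2V\to0$, now identifies the term with the reduced cycle of $(E\times\F_b,\beta_{d_1,d_2}+x)$.

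Given $H=\ker x$, there are $12$ choices for $b$ and $2$ for the isomorphism $E/H\simeq\F_b$. This yields the sum in the statement.

\medskip
\textbf{$\bullet$ Step 3: extending the cosection.}
Fix $W=W_i$ and let $u$ be the universal map to $\F$. Over $B^\circ$, pulling back relative one-forms by $u$ gives a section $\omega$ of $\EE\otimes V_\F$. We claim that it extends to a nowhere vanishing section on $W$.

Since $W$ is normal, it is enough to check this over a discrete valuation ring, with uniformizer $t$, whose generic point lies over $B^\circ$. Let $dz$ be a local generator of $V_\F^\vee$. The form $u^*dz$ is regular in codimension one, except perhaps along components of the special fiber that are sent to a node. At a node, $\F\to B$ has equation $y_1y_2=b$, and $dz$ is a unit times $dy_1/y_1$. At the generic point of such a component, $u^*y_1=t^mv$ with $v$ a unit. Thus $u^*(dy_1/y_1)=dv/v$ is regular there too.

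The family of curves is Cohen--Macaulay, so $u^*dz$ is a section of its dualizing sheaf. It is non-zero on the special fiber because $d_2>0$. This proves the claim. Put
\[
K_1=\ker\big(\omega\colon\EE^\vee\otimes V_E\to V_E\otimes V_\F\big).
\]

\medskip
\textbf{$\bullet$ Step 4: the cone of $Y_i^0$ lies in $K_1$.}
Take a point of $Y_i^0$ over $w\in W$, with local equation $s_1$ coming from $a_1\in H^1(C_w,\CC)$. We show that $(\omega,s_1)$ vanishes near $w$. If $w$ lies over $B^\circ$, this follows from \eqref{eq:period}, since $s_2=0$ on $W$ and $x=0$.

Suppose that $w$ lies over a nodal fiber, and normalize $dz$ to have period $1$ on the vanishing cycle. At a nearby point $w'$ over $b\in B^\circ$, the value of $(\omega,s_1)$ is, up to sign, the period of $dz$ on
\[
\delta=u_*(a_1\cap[C_{w'}])\in H_1(\F_b,\CC).
\]
Restrict to a disc centered at $w$ whose other points lie over $B^\circ$. There $\delta$ is a single-valued flat section, and the monodromy is a non-zero power of a Dehn twist. So $\delta$ is a constant multiple of the vanishing cycle, and $(\omega,s_1)$ is constant on the disc. It is zero because $s_1(w)=0$. This holds for all such discs, which proves the vanishing near $w$.

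\medskip
\textbf{$\bullet$ Step 5: conclusion.}
By (a), the class on $Y_i^0$ is $c_1(V_\F)\cap K_1^![W_i]=-K_1^!\,b_0^![W_i]$. After summing over $i$ we get
\[
-K_1^!\big(\ev^*P''(f)\cap[\Mb_{g,n}(F,d_2)]^{\mathrm{vir}}\big).
\]
Rule (b), applied to $0\to K_1\to K\to\EE^\vee\otimes V_F\to0$, shows that this equals $-\ev^*P''(f)\cap[\Mb_{g,n}(E\times F,\beta_{d_1,d_2})]^{\mathrm{red}}$.
\end{proof}

\section{Gromov--Witten cycles at the cusps}\label{sec:cusps}

\subsection{Families with prescribed divisor classes}
Let $\Lambda=H^1(A,\ZZ)$. The intersection form on $\bigwedge^2\Lambda_\QQ$ has signature $(3,3)$. Let $L\subset\bigwedge^2\Lambda_\QQ$ be a subspace of signature $(1,l-1)$ containing a polarization $\theta$. The complex structures for which $\theta$ is a polarization and $L$ consists of Hodge classes form a connected domain $\D_L$. It is the Hermitian symmetric domain of $L^\perp$, which has signature $(2,4-l)$.

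Let $\Gamma_L\subset SL(\Lambda)$ be the pointwise stabilizer of $L$, and let $S_L$ be the quotient of $\D_L$ by the principal congruence subgroup of level $3$ in $\Gamma_L$. It is smooth and carries a universal surface. Its zero-dimensional cusps come from the isotropic lines in $L^\perp$. Choose a smooth projective toroidal compactification $\overline S_L$ on which $\Gamma_L$ acts \cite{AMRT}.

Fix a non-zero integral class $\beta\in L$, and a polynomial $\gamma$ in the $x_{ij}$ with $x\in L$. The function $z(s)=\gen{\gamma}_{A_s,\beta}$ is $\Gamma_L$-invariant, and it is induced by a cycle on $S_L\times\Mb$. Extending that cycle gives a homomorphism
\[
z\colon\CH_0(\overline S_L)\to\CH^*(\Mb).
\]
It does not depend on the extension, since the points of $S_L$ generate $\CH_0(\overline S_L)$. As $S_L$ is connected, \emph{$z(s)$ is independent of $s$ modulo algebraic equivalence}.

\begin{lem}[cf.\ Ma \cite{Ma}]\label{lem:Ma}
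Assume that $L^\perp$ is isotropic. All points of $\overline S_L$ lying over zero-dimensional cusps have the same class in $\CH_0(\overline S_L)$.
\end{lem}

\begin{proof}
The fiber over a zero-dimensional cusp is connected, and it is a finite union of images of tori. So its points are rationally equivalent.

Two non-orthogonal isotropic lines lie in a rational subspace of $L^\perp$ of signature $(2,1)$. This subspace gives a congruence modular curve joining the two cusps, and the Manin--Drinfeld theorem applies to it. For two orthogonal lines, use a third isotropic line orthogonal to neither.
\end{proof}

We write $z(\infty)$ for the value of $z$ on this common class.

\subsection{Products of elliptic curves}
We use the following \emph{averaging argument}. Let $Y$ be a compactified modular curve with full level structure, and let $z$ be a homomorphism on $\CH_0(Y)$ whose value at a non-cuspidal point depends only on its $j$-invariant. The fibers of $j\colon Y\to\PP^1$ are rationally equivalent. Hence $z$ is constant, equal to its average over the cusps.

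\begin{lem}\label{lem:products}
Let $\gamma$ be a polynomial in the $e_{ij}$ and $f_{ij}$. Then $\gen{\gamma}_{E\times F,\beta_{d_1,d_2}}$ does not depend on the elliptic curves $E$ and $F$. It equals $z(\infty)$ for the space $L$ spanned by $e$, $f$ and the diagonal of $E\times E$. If $\gamma$ is tautological, it also equals $z(\infty)$ for $L=\QQ\beta_{d_1,d_2}$.
\end{lem}

\begin{proof}
Averaging in $F$, with $E$ fixed, allows us to take $F=E$. Averaging along the family $E\times E$ gives the first two claims. For the last one, note that the cusps of this modular curve map to points of $\overline S_{\QQ\beta_{d_1,d_2}}$ lying over zero-dimensional cusps.
\end{proof}

Fix a polynomial $P$ and put
\begin{equation}\label{eq:S}
\begin{aligned}
\sfS_0(d_1,d_2)&=-\gen{P(\beta_{d_1,d_2})}_{E\times F,\,\beta_{d_1,d_2}},\\
\sfS_\nu(d_1,d_2)&=24\sum_{|H|=\nu}\gen{P(\beta_{d_1,d_2})}_{E\times E/H,\,\beta_{d_1,d_2}+x_H}\qquad(\nu\geqslant1).
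\end{aligned}
\end{equation}

\begin{prop}\label{prop:coprime}
If $\gcd(d_1,d_2)=1$, then $\sfS_\nu(d_1,d_2)=\sfS_\nu(d_1d_2,1)$ in $\CH^*(\Mb)$ for all $\nu\geqslant0$.
\end{prop}

\begin{proof}
Let $x$ be $0$ or one of the $x_H$. Write $z_x$ for the function attached to the span $L$ of $\beta_{d_1,d_2}$ and $x$, the curve class $\beta_{d_1,d_2}+x$, and the insertion $P(\beta_{d_1,d_2})$. Lemma \ref{lem:products} gives $\sfS_0=-z_0(\infty)$.

For $\nu\geqslant1$, let $E$ vary over a modular curve $Y$ of sufficiently divisible level. Each subgroup $H$ of order $\nu$ defines a map $Y\to\overline S_L$, which sends cusps to points over zero-dimensional cusps. The sum over all $H$ depends only on $j(E)$. Averaging gives $\sfS_\nu=24\sum_Hz_{x_H}(\infty)$.

It now suffices to find an element of $SL(\Lambda)$ that fixes $x$ and sends $\beta_{d_1,d_2}$ to $\beta_{d_1d_2,1}$. Such an element identifies the two families, with their curve classes and insertions, and hence the two values $z_x(\infty)$.

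By elementary divisors, we can choose bases of the first cohomology groups of the two factors such that
\[
e=u_1\wedge u_2,\qquad f=v_1\wedge v_2,\qquad x=m\,u_1\wedge v_2+m'\,u_2\wedge v_1.
\]
Let $\Lambda'=\ZZ u_1\oplus\ZZ v_2$ and $\Lambda''=\ZZ u_2\oplus\ZZ v_1$. The group $SL(\Lambda')\times SL(\Lambda'')$ fixes $x$. The class $\beta_{d_1,d_2}$ lies in $\Lambda'\otimes\Lambda''$ and has matrix $\mathrm{diag}(d_2,-d_1)$. Since $d_1$ and $d_2$ are coprime, the group carries this matrix to $\mathrm{diag}(1,-d_1d_2)$.
\end{proof}

\subsection{Monodromy invariance for cycles}
Let $\beta$ be a polarization. The reductive group $\Sp(\beta)$ acts on $H^*(A^n,\QQ)$, so every class has an \emph{invariant part}. By the first fundamental theorem of invariant theory \cite{Ho}, the invariants are the cohomology classes of the tautological insertions.

\begin{prop}\label{prop:invariance}
Let $\beta\in L\subset\NS(A)_\QQ$ with $\dim L\leqslant3$, and let $\gamma\in R_L$ be a homogeneous class with zero invariant part. Then $\gen{\gamma}_{A,\beta}$ is algebraically trivial. It is zero in $\CH^*(\Mb)$ if $(A,\beta)=(E\times F,\beta_{d_1,d_2})$ and $L=\QQ e\oplus\QQ f$.
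\end{prop}

\begin{proof}
In the first two steps we assume that $\dim L=3$ and that $L^\perp$ is isotropic, and we prove $z(\infty)=0$. Together with Lemma \ref{lem:products}, this gives the second assertion.

\medskip
\textbf{$\bullet$ Step 1: moving $\gamma$ to the boundary.}
Let $\A\to S=S_{\QQ\beta}$ be the universal surface. Choose a smooth projective toroidal compactification $\X$ of the fiber power $\A^n$, mapping to the Satake compactification of $S$ \cite[Chapter VI]{FC}, \cite{Pin}. Push the reduced class forward to $\A^n\times\Mb$ and extend it to $\X\times\Mb$. We get a homomorphism $\Phi\colon\CH_*(\X)\to\CH^*(\Mb)$, which sends a cycle on a fiber $A_s^n$ to its Gromov--Witten cycle.

A cusp of the curve $S_L$ maps to a zero-dimensional cusp of $S$. Let $Z\subset\X$ be the fiber over the latter. The family of cycles $\gamma_s$, for $s\in S_L$, specializes to a class $\gamma_\infty\in\CH_*(Z)$, and $z(\infty)=\Phi(\gamma_\infty)$.

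The abelian part of the degeneration is trivial at a zero-dimensional cusp, so the projective variety $Z$ is stratified by tori. For such a variety, $\CH_*(Z)\to H_*(Z,\QQ)$ is injective \cite[Theorem 3]{To}. It is therefore enough to show that $\gamma_\infty$ is homologous to zero in $Z$.

\medskip
\textbf{$\bullet$ Step 2: vanishing in homology.}
Let $\mathcal U$ be a neighborhood of $Z$ that retracts onto it. For $s$ close to the cusp, $\gamma_\infty$ is homologous to $\gamma_s$ in $\mathcal U$. Let $\mathfrak n$ be the Lie algebra of the unipotent radical of the Siegel parabolic subgroup attached to the cusp. The set $\mathcal U$ contains the fibers over all period matrices with large imaginary part, and this region is stable under real translations. The monodromy of these translations is a lattice in the unipotent radical. Hence $H_*(A_s^n,\QQ)\to H_*(\mathcal U,\QQ)$ kills $\mathfrak nH_*(A_s^n,\QQ)$.

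The group $\mathrm{Spin}(L^\perp)\simeq SL_2$ fixes the class of $\gamma$, and it acts on $\Lambda_\QQ$ by two copies of its standard representation. A torus of this $SL_2$ fixing the cusp acts with weight $1$ on the Lagrangian plane of the cusp and with weight $-1$ on a complement. The class of $\gamma$ has weight zero for this torus.

Let $M$ be a non-trivial irreducible representation of $\Sp_4$, with highest weight $(\lambda_1,\lambda_2)$. The torus acts on $M/\mathfrak nM$ with the single weight $-\lambda_1-\lambda_2\neq0$. So the vectors of weight zero lie in $\mathfrak nM$. As $\gamma$ has zero invariant part, its class lies in $\mathfrak nH_*(A_s^n,\QQ)$. Thus $\gamma_\infty=0$.

\medskip
\textbf{$\bullet$ Step 3: arbitrary $L$.}
Enlarge $L$ to $\QQ\beta\oplus\Pi$, with $\Pi\subset\beta^\perp$ negative definite of dimension $3$. Modulo algebraic equivalence, we may move $A$ inside $\D_L$ to the point where $\Pi$ consists of Hodge classes. Write $\gamma=Q(\beta,x_0,y_0)$ with $x_0,y_0\in\Pi$. Fix a linear map $\alpha\mapsto\overline\alpha$ from cohomology to tautological insertions that lifts the invariant part. Consider the polynomial map
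\[
\Pi^2\to\CH^*(\Mb)/\!\sim_{\mathrm{alg}},\qquad(x,y)\mapsto\big\langle Q(\beta,x,y)-\overline{Q(\beta,x,y)}\big\rangle_{A,\beta}.
\]

If $v\in\beta^\perp$ is a non-zero rational isotropic vector, then $\Pi\cap v^\perp$ is a plane. Steps 1 and 2 apply to $\QQ\beta\oplus(\Pi\cap v^\perp)$, so the map vanishes when $x$ and $y$ lie in this plane. Rational points are Zariski dense in the isotropic quadric of $\beta^\perp$, and this quadric projects dominantly to $\PP(\Pi)$. Such pairs $(x,y)$ are therefore Zariski dense in $\Pi^2$. The map vanishes identically, and in particular at $(x_0,y_0)$.
\end{proof}

\section{Multiple cover formula for abelian surfaces}\label{sec:proof}

\subsection{Rational equivalence}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $P$ be homogeneous of degree $c$, and take $E$ and $F$ as in Proposition \ref{prop:product}. We apply Proposition \ref{prop:abstract} to the classes \eqref{eq:S}, with $w=2g-2+2c$. Its second hypothesis is Proposition \ref{prop:coprime}. Steps 1 and 2 check the first.

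\medskip
\textbf{$\bullet$ Step 1: an insertion measuring $|H|$.}
Add two markings $n+1,n+2$ with the insertion $-\frac12e_{n+1,n+2}f_{n+1,n+2}$, and then forget them. This multiplies a Gromov--Witten cycle by the degree of that insertion on $C\times C$, where $C$ is the domain.

If $e=u_1\wedge u_2$, then $e_{n+1,n+2}$ has cohomology class $u_1\otimes u_2-u_2\otimes u_1$, and similarly for $f=v_1\wedge v_2$. The degree is therefore $\det\big(\int_Cu_i\wedge v_l\big)_{i,l}$. It equals $0$ in the class $\beta_{d_1,d_2}$, and $|H|$ in the class $\beta_{d_1,d_2}+x_H$.

\medskip
\textbf{$\bullet$ Step 2: quasimodularity.}
Expand
\[
P(d_2e+d_1f)=\sum_id_2^{\,a_i}d_1^{\,b_i}P_i'(e)P_i''(f),
\]
where $P_i'$ and $P_i''$ are homogeneous of degrees $a_i$ and $b_i$, with $a_i+b_i=c$. Put $\tau=\prod_{l=1}^jt_{n+2l-1,n+2l}$, and let $\pi\colon\Mb_{g,n+2j}\to\Mb_{g,n}$ be the forgetful map. Step 1 and Proposition \ref{prop:product} give
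\[
\sum_\nu\nu^j\sfS_\nu(d_1,d_2)=\Big(-\frac12\Big)^j\sum_id_2^{\,a_i}d_1^{\,b_i}\;\pi_*\big(\sfC_{d_1}(\tau P_i')\cdot\sfD_{d_2}(\tau P_i'')\big).
\]
By Proposition \ref{prop:elliptic}, each summand has weight $2g-2+2(a_i+j)+2b_i=w+2j$ as a sequence in $d_1$.

Proposition \ref{prop:abstract} now applies. Since $k^{w-1}P(\beta_k)=k^{2g-3+c}P(k\beta_k)$, it gives part (1) when all the surfaces are $E\times F$.

\medskip
\textbf{$\bullet$ Step 3: elementary pairs.}
It remains to see that $\gen{P(\beta)}_{A,\beta}$ is the same for all elementary pairs of a given type. Take $L=\QQ\beta$. For products the value is $z(\infty)$, by Lemma \ref{lem:products}. In general $z$ is $\Gamma_L$-invariant, so it factors through $\CH_0(\Gamma_L\backslash\overline S_L)$. This group is $\QQ$ when the moduli space is unirational, and the value is again $z(\infty)$. This proves (1).

\medskip
\textbf{$\bullet$ Step 4: part (2).}
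Write $\beta=\beta_{d_1,d_2}$, $\beta_k=\beta_{d_1d_2/k^2,1}$ and $c=a+b$. Choose $P$ such that $P(\beta)$ represents the invariant part of $\gamma$. Consider the automorphism of $\Lambda_\QQ$ that multiplies $u_1$ by $k/d_2$ and $v_1$ by $d_2/k$. It sends $\beta$ to $k\beta_k$ and multiplies the class of $\gamma$ by $(d_2/k)^{b-a}$. So $P(k\beta_k)$ represents the $\Sp(\beta_k)$-invariant part of $(d_2/k)^{b-a}\gamma$. By Proposition \ref{prop:invariance},
\[
\gen{P(\beta)}_{E\times F,\beta}=\gen{\gamma}_{E\times F,\beta},\qquad\gen{P(k\beta_k)}_{E\times F,\beta_k}=(d_2/k)^{b-a}\gen{\gamma}_{E\times F,\beta_k}.
\]
Substituting in (1) gives (2).
\end{proof}

\subsection{Algebraic equivalence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $P$ such that $P(\beta)$ represents the invariant part of $\gamma$. The map $\varphi_k^*$ intertwines $\Sp(\beta)$ and $\Sp(\beta_k)$, so $P(k\beta_k)$ represents the invariant part of $\varphi_k^*\gamma\in R_{\varphi_k^*L}$. By Proposition \ref{prop:invariance}, we may replace $\gamma$ by $P(\beta)$ and $\varphi_k^*\gamma$ by $P(k\beta_k)$. Modulo algebraic equivalence, we may then replace each polarized surface by a product of the same type. Theorem \ref{thm:B}(1) concludes.

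For the last statement, every class in $\CH^*(A)$ is algebraically equivalent to a combination of $1$, $\tilde\beta^2$ and classes $\tilde x$. Since $x_{ii}=2\pr_i^*\tilde x$, the first statement applies with $L=\NS(A)_\QQ$.
\end{proof}

\begin{rem}\label{rem:cohomology}
Theorem \ref{thm:A} implies the formula of \cite{BC} for every surface and all cohomological insertions, odd ones included. Indeed, monodromy is Zariski dense in $\Sp(\beta)$, so a cohomological Gromov--Witten class depends only on the invariant part of its insertion. That part is the class of some $P(\beta)$.
\end{rem}

\section{Failure modulo rational equivalence}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{$\bullet$ Step 1: reducing to genus $2$.}
Put $n=r+2$. Pull back along the gluing map $\Mb_{2,n+2(g-2)}\to\Mb_{g,n}$ and forget the new markings. The diagonal of $A$ has degree $\beta^2$ on $C\times C$. So the genus $g$ cycle becomes $(\beta^2)^{g-2}$ times the genus $2$ cycle, and similarly for each $A_k$. The $c_k$ are arbitrary, so we may assume $g=2$.

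\medskip
\textbf{$\bullet$ Step 2: the cycles in genus $2$.}
A very general $A$ has $\mathrm{End}(A)=\ZZ$. Every unmarked genus $2$ stable map of class $\beta$ then has a smooth domain. Up to translation, the number of these maps is
\[
m=\sum_{k|d_1}k^3\sigma_1(d_1d_2/k^2),
\]
by \cite[\S2]{BOPY}. Their domains $C$ are pairwise non-isomorphic, because $\Hom(J(C),A)\simeq\ZZ$ and $-1$ is induced by the hyperelliptic involution. The pairs $(A_k,\beta_k)$ account for only $\sum_k\sigma_1(d_1d_2/k^2)<m$ maps. Hence some curve $C_1$ occurs for $(A,\beta)$ and for no $(A_k,\beta_k)$.

The moduli spaces have the expected dimension, so each map has a positive multiplicity. The two point insertions select finitely many translates of a map $u$, of total multiplicity $\beta^2$ or $\beta_k^2$. The classes $u^*D_j$ do not depend on the translate. After forgetting the first two markings, the difference of the two sides is thus the zero-cycle
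\begin{equation}\label{eq:zero}
\sum_ia_i\,[u_i^*D_1\times\dots\times u_i^*D_r]\in\CH_0(\Mb_{2,r}),\qquad a_1\neq0.
\end{equation}
There are fewer than $2m$ terms, the $u_i^*\colon\Pic^0(A)\to J(C_i)$ are quasi-isogenies, and $C_i\not\simeq C_1$ for $i\neq1$. We map zero-cycles on $C_i^r$ to $\Mb_{2,r}$ through the Fulton--MacPherson space of $C_i$, which has the same $\CH_0$.

\medskip
\textbf{$\bullet$ Step 3: canonical forms.}
Factor $\pi\colon\Mb_{2,r}\to\Mb_2$ as a tower of universal curves. This shows that $\pi_*\omega_{\Mb_{2,r}}=\omega_{\Mb_2}\otimes\EE^{\otimes r}$. For even $r$, this bundle contains $\omega_{\Mb_2}\otimes(\det\EE)^{r/2}$.

Let $\OO(1)$ be very ample on the coarse space of $\Mb_2$. Since $\det\EE$ is big, we can fix $r$ such that $\omega_{\Mb_{2,r}}\otimes\pi^*\OO(-2m)$ has a non-zero section $\eta_0$. Let $y$ be a point with $\eta_0(y)\neq0$, and take at most $2m$ points of $\Mb_2$ different from $\pi(y)$. Multiplying $\eta_0$ by a section of $\OO(2m)$, we obtain a canonical form that is non-zero at $y$ and vanishes on the fibers over these points.

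\medskip
\textbf{$\bullet$ Step 4: Mumford's argument.}
Each $\varphi_k$ is given by a lattice in $\Lambda_\QQ$, so there are countably many choices of the $\varphi_k$ and $c_k$. Fix one. All the data spread out over a connected finite \'etale cover $S$ of an open subset of the moduli space. We may assume that the family $\mathcal C_1\to S$ has a Weierstrass section $p$.

The locus in $\Pic^0(\A/S)^r$ where \eqref{eq:zero} vanishes is a countable union of closed subsets. If it is not everything, it does not contain the very general fiber, and we are done. Suppose that it is everything.

Let $T$ be the $r$-th fiber power of $\mathcal C_1$ over $S$. Its map $\mu\colon T\dashrightarrow\Mb_{2,r}$ is dominant and generically finite. For a sufficiently divisible $N$, we can map $T$ to $\Pic^0(\A/S)^r$ so that $u_1^*D_j=N(y_j-p)$ at the point $(y_1,\dots,y_r)$. After shrinking $T$, the cycles \eqref{eq:zero} form a correspondence $\Gamma$ from $T$ to $\Mb_{2,r}$, whose components are finite and \'etale over $T$.

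All fibers of $\Gamma$ are rationally trivial. Hence $\Gamma^*\eta=0$ for every canonical form $\eta$, by \cite{Mu,BS} applied on a smooth projective finite cover of $\Mb_{2,r}$.

The term $i=1$ consists of $a_1N^r$ times the graph of $\mu$, together with components on which some marking lies over $p$. These last components do not dominate $\Mb_{2,r}$, so $\eta$ pulls back to zero on them. Take a general $t\in T$. By Step 3, we can choose $\eta$ non-zero at $\mu(t)$ and zero on the fibers over the curves $C_{i,t}$ with $i\neq1$. Then
\[
(\Gamma^*\eta)_t=a_1N^r(\mu^*\eta)_t\neq0,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{KMPS}
\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[BB]{BB} Y. Bae, T.-H. Buelles, \emph{Curves on K3 surfaces in divisibility 2}, Forum Math. Sigma 9 (2021).
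\bibitem[BMP]{BMP} Y. Bae, S. Molcho, A. Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.
\bibitem[Be]{Be} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).
\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).
\bibitem[Bl]{Bl} T. Blomme, \emph{Tropical curves in abelian surfaces III: pearl diagrams and multiple cover formulas}, arXiv:2205.07684.
\bibitem[BC]{BC} T. Blomme, F. Carocci, \emph{Multiple cover formulas for abelian surfaces via correlated invariants}, arXiv:2512.08357.
\bibitem[BOPY]{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018).
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[Ho]{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989).
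\bibitem[KL]{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem[KKP]{KKP} B. Kim, A. Kresch, T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem[KMPS]{KMPS} A. Klemm, D. Maulik, R. Pandharipande, E. Scheidegger, \emph{Noether--Lefschetz theory and the Yau--Zaslow conjecture}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[Ma]{Ma} S. Ma, \emph{Zero-cycles over zero-dimensional cusps}, arXiv:2103.02871.
\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem[MP]{MP} D. Maulik, R. Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. 18 (2013).
\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
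\bibitem[O1]{O1} G. Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).
\bibitem[O2]{O2} G. Oberdieck, \emph{Gromov--Witten theory of abelian varieties in families and modular forms}, arXiv:2608.16737.
\bibitem[OPa]{OPa} G. Oberdieck, R. Pandharipande, \emph{The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.
\bibitem[OPi]{OPi} G. Oberdieck, A. Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018); section numbers as in arXiv:1706.10100.
\bibitem[Pin]{Pin} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.
\bibitem[Pix]{Pix} A. Pixton, \emph{DR cycle polynomiality and related results}, notes available on the author's website.
\bibitem[Sp]{Sp} P. Spelier, \emph{Polynomiality of the double ramification cycle}, Chapter 2 of \emph{Counting curves and their rational points}, thesis, Leiden, 2024.
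\bibitem[To]{To} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).
\bibitem[Za]{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in \emph{The 1-2-3 of modular forms}, Springer, 2008.
\end{thebibliography}

\end{document}
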